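\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\upe}{\mathrm{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfR}{\mathsf{R}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\res}{\operatorname{res}}
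\newcommand{\im}{\operatorname{im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sumbar}{\mathop{\overline{\sum}}}

\title{A short proof of Bu's formula\\ for counting sheaves on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bu expressed Joyce's invariants of semistable bundles and of stable pairs
on a complex projective curve as regularized sums of iterated Lie brackets
of rank one invariants. We give a short proof of both formulae, for every
genus, positive rank and degree.

The coefficients in Bu's sum are those of the logarithm of a sum of lattice
paths. Cutting a path at the corners of its concave majorant solves the
wall-crossing recursion, and Liouville's theorem shows that the logarithm
is a Lie element. These two facts replace the combinatorial part of the
original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

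Fix a smooth projective curve $X$ of genus $g$ over $\mathbb{C}$, and write
$\calM^{\mathrm{ss}}_{(r,d)}$ for the moduli stack of semistable bundles of
rank $r>0$ and degree $d$ on $X$, rigidified by the scalars.

For coprime $r$ and $d$, this is a smooth projective variety.
Atiyah--Bott~\cite{AB} found generators of its cohomology. Their
intersection numbers were predicted by Witten~\cite{Witten} and computed by
Jeffrey--Kirwan~\cite{JK}. For arbitrary $r$ and $d$, Joyce~\cite{Joyce}
constructed a substitute
$M_{(r,d)}=[\calM^{\mathrm{ss}}_{(r,d)}]_{\mathrm{inv}}$ for the
fundamental class, which lies in a Lie algebra formed from the homology of
moduli stacks. Bu~\cite[Theorem~5.4]{Bu} computed it:
\begin{equation}\label{eq-intro}
M_{(r,d)}=\frac1r
\sumbar_{\substack{d_0+\dots+d_{r-1}=d\\
d_0+\dots+d_{i-1}\le id/r\ \ (0<i<r)}}
\frac{1}{m+1}\,
[[\dots[M_{(1,d_0)},M_{(1,d_1)}],\dots],M_{(1,d_{r-1})}].
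\end{equation}
Here $m$ is the number of the inequalities that are equalities. Each bracket
is an iterated residue, and the bar means that the integrands are summed as
geometric series before the residue is taken. The same theorem gives a
formula for stable pairs. Bu--Kiem~\cite{BK} have since compared
$M_{(r,d)}$ with other extensions of the intersection pairing, taking
\eqref{eq-intro} as known. For non-coprime $r$ and $d$, we know of no proof
other than the original one.

In this paper, we reprove both formulae (Theorem~\ref{thm-main}) and their
explicit versions (Theorem~\ref{thm-explicit}). As in~\cite{Bu}, the
geometric input is Joyce's wall-crossing for pairs, and we argue by
induction on the rank. In~\cite{Bu}, the induction takes two appendices.
They contain a calculus of sums over polytopes, several identities for
Bernoulli numbers, and an identity between cones that is proved by a case
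analysis with the Leibniz harmonic triangle. We replace these by two
observations.

First, regard $(d_0,\dots,d_{r-1})$ as a lattice path, and let
$\delta^\mu$ be the sum of all paths that lie below a chord of slope $\mu$.
Then the numbers $1/(m+1)$ are the coefficients of $\log\delta^\mu$.
Wall-crossing involves only the \emph{exponentials} of the invariants, so it
becomes a statement about concatenating paths, with no coefficients to keep
track of.

Second, the rational functions that sum $\delta^\mu$ are multiplicative
under shuffles, by Liouville's theorem. So $\log\delta^\mu$ gives a Lie
polynomial, and the Dynkin--Specht--Wever theorem produces both the iterated
bracket and the factor $1/r$ in~\eqref{eq-intro}.

The tools have earlier sources. Reduction of the rank through pairs goes
back to Thaddeus~\cite{Thaddeus}, and in this setting to
Joyce~\cite[\S8.6]{Joyce}. Mozgovoy--Reineke~\cite{MR} use products ordered
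by slope to compute the motives of the pair moduli spaces. Factorization
along the concave majorant is classical in the theory of random
walks~\cite{Spitzer}. Our rational functions are the kernels, with parameter
equal to $1$, of shuffle algebra elements of Negu\c{t}~\cite[\S6]{Negut},
and the idea of scaling some of the variables in Lemma~\ref{lem-shuffle} is
taken from there.

The paper is arranged as follows. In \S\ref{sec-background} we recall
Joyce's vertex algebra and wall-crossing formulae, and in \S\ref{sec-rank1}
we treat rank one. The main results are stated in \S\ref{sec-main} and
proved in \S\ref{sec-proof}. We keep close to the notation of~\cite{Bu}, and
refer to it by its arXiv numbering.

\section{Background material}\label{sec-background}

\subsection{Moduli stacks of sheaves and pairs}

Homology has rational coefficients. For $\alpha=(r,d)$, let $\calM_\alpha$
be the stack of perfect complexes of class $\alpha$ on $X$, with universal
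complex $\calU$. Let $S_{j,k,l}$ be the slant product of $\ch_l(\calU)$ with
the $j$-th element of the standard basis of $H_k(X)$, taken to be symplectic
when $k=1$. By Gross~\cite[Theorem~4.15]{Gross},
\[
H_\bullet(\calM_\alpha)=\upe^\alpha R,\qquad
R=\bbQ[s_{j,k,l}:l>k/2].
\]
Here $\upe^\alpha$ is a label, which we omit when the class is clear, and
$s_{j,1,l}$ is odd. Cap product with $S_{j,k,l}$ is
$\partial_{j,k,l}=\partial/\partial s_{j,k,l}$, and direct sum induces
multiplication. Put
\begin{gather*}
s=s_{1,2,2},\qquad \partial=\sum s_{j,k,l+1}\,\partial_{j,k,l},\\
p(z)=\exp\sum_{l\ge1}\frac{z^l}{l!}\,s_{1,0,l},\qquad
q(z)=\exp\sum_{l\ge1}\frac{z^l}{l!}\,s_{1,2,l+1}.
\end{gather*}
The translation operator on $\upe^\alpha R$ is
$D=D_\alpha=r\,s_{1,0,1}+d\,s+\partial$, and
\begin{equation}\label{eq-expD}
\upe^{zD}=p(z)^r\,q(z)^d\,\upe^{z\partial},
\end{equation}
since both sides solve $G'(z)=G(z)D$ with $G(0)=1$.

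For $r>0$, the homology of the rigidified stack is $\upe^\alpha R/\im D$
\cite[Theorem~4.8]{Joyce}, and this is where $M_\alpha$ lies. As $D$ raises
the degree in $s_{1,0,1}$ by one and multiplies the leading coefficient by
$r$, every coset has a unique representative $\xi(-)$ that does not involve
$s_{1,0,1}$. The same is true over $R[s^{-1}]$. In particular, $R/\im D$
embeds in $R[s^{-1}]/\im D$.

Now fix a line bundle $L$ of degree $-N$, and put $\nu=N-g+1$. A \emph{pair}
of class $(\alpha,e)$ is a map $V\otimes L\to E$, with $E$ a sheaf of class
$\alpha$ and $V$ a vector space of dimension $e$. The stack of complexes of
pairs of this class has homology $\upe^{(\alpha,e)}R[s_{+,0,l}:l>0]$, the
new variables being dual to the $\ch_l(V)$. Its translation operator is
$\acute D=D+e\,s_{+,0,1}+\sum s_{+,0,l+1}\partial_{+,0,l}$. Sheaves are the
pairs with $e=0$. Put
\[
W=\bigoplus_\alpha\upe^{(\alpha,1)}R,\qquad v=\upe^{(0,1)}\in W.
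\]
For $e=1$, the operator $\acute D$ raises the degree in the new variables.
So $W\cap\im\acute D=0$, and $W$ embeds in the homology of the rigidified
stack.

Joyce~\cite[\S\S4, 8]{Joyce} makes the homology of the stack of pairs into a
vertex algebra. Let $A=\upe^{(\alpha,0)}a$ and $\gamma=\upe^{(\beta,e)}b$,
with $a,b\in R$, $\beta=(r',d')$ and $e\in\{0,1\}$. Then
\begin{equation}\label{eq-Y}
Y(A,z)\gamma=(-1)^{\chi(\alpha,\beta)}\,z^{(2-2g)rr'-e(r\nu+d)}\,
\mathrm{mult}\circ\bigl(\upe^{zD_\alpha}\Delta(z)^e\otimes1\bigr)
\circ K(z)\,(a\otimes b),
\end{equation}
where $\chi(\alpha,\beta)=(1-g)rr'+rd'-dr'$, and
\begin{align*}
K(z)&=\exp\Bigl[(2g-2)\sum_{l+l'>0}(-1)^l(l+l'-1)!\,z^{-l-l'}\,
\partial_{1,0,l}\otimes\partial_{1,0,l'}\Bigr],\\
\Delta(z)&=\exp\Bigl[\sum_{l\ge1}(-1)^l(l-1)!\,z^{-l}\,
(\nu\,\partial_{1,0,l}+\partial_{1,2,l+1})\Bigr],
\end{align*}
with $\partial_{1,0,0}$ standing for the rank. This is Joyce's definition,
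expanded by Riemann--Roch. The operator $K(z)$ is cap product with the class
$c_{1/z}=\sum z^{-i}c_i$ of the symmetrized Ext complex of sheaves, whose
Chern character is that of $(2-2g)\,\calU_o\boxtimes\calU_o^\vee$ for
$o\in X$. The operator $\Delta(z)$ is cap product with $c_{1/z}(-F)$, where
$F=R\Gamma(X,L^\vee\otimes\calU)$.

The quotient by $\im\acute D$ is a Lie algebra. For even sheaf classes, we
write its bracket as a right action,
\[
\gamma\cdot A=[\gamma,A]=-\res_zY(A,z)\gamma,\qquad
\gamma\cdot A_1A_2=(\gamma\cdot A_1)\cdot A_2.
\]
By~\eqref{eq-Y}, this action preserves $W$.

\subsection{Wall-crossing for pair invariants}

For $c>0$, give a pair the slope $(d+ce)/r$, or $+\infty$ if $r=0$. Joyce
defines invariants of semistable pairs for $r>0$ and $e\in\{0,1\}$. For
$e=0$ they are the $M_\alpha$. For $e=1$ we denote them by $P_\alpha(c)$.
They are the virtual classes when there are no strictly semistable pairs,
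and they are locally constant in $c$ away from walls. We write
$P_\alpha=P_\alpha(0+)$ for the class called
$[\acute\calM^{\mathrm{ss}}_{\alpha,1}]_{\mathrm{inv}}$ in~\cite{Bu}.

Put $M^\tau=\sum_{r>0,\ d/r=\tau}M_{(r,d)}$. A subscript $\alpha$ on a sum
selects its component of class $\alpha$.

\begin{theorem}[Joyce]\label{thm-joyce}
Let $\alpha=(r,d)$, with $r>0$ and $\mu=d/r$.
\begin{enumerate}
\item For $c>0$ and $\tau=(d+c)/r$, we have
$P_\alpha(c-)=\bigl(\sum_\beta P_\beta(c+)\cdot\exp M^\tau\bigr)_\alpha$,
where $\beta$ runs over classes of positive rank.
\item For all sufficiently large $N$, we have
$P_\alpha=\bigl(v\cdot\exp(-M^\mu)\bigr)_\alpha$.
\end{enumerate}
\end{theorem}

Part (i) is \cite[Theorem~8.24]{Joyce} for a single wall. By the definition
of the coefficients in that theorem, it says the following. In the
enveloping algebra, exponentiate the sum of the invariants of each slope,
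and multiply in order of decreasing slope; then the result does not depend
on the stability condition. Among the classes of slope $\tau$ at $c$, those
with $e=1$ have slope above $\tau$ at $c+$ and below $\tau$ at $c-$. If
$P(c\pm)$ is the sum of their invariants, we get
$P(c+)\exp M^\tau=\exp M^\tau\,P(c-)$, which is~(i). Part (ii) is the
Joyce--Song wall-crossing formula; see \cite[Theorem~A.4]{Bojko} and
\cite[Appendix~A]{BLM}.

\begin{corollary}\label{cor-wcf}
For every $N$, with the product taken in order of decreasing $\tau$,
\[
P_\alpha=\Bigl(\sum_{d_0}P_{(1,d_0)}\cdot
\prod_{\tau>\mu}\exp M^\tau\Bigr)_\alpha.
\]
\end{corollary}

\begin{proof}
Consider the classes $\beta=(r',d')$ with $0<r'\le r$ and $d'/r'\le\mu$.
For $\tau>\mu$, put $P^\tau_\beta=P_\beta(r'\tau-d')$. By
Theorem~\ref{thm-joyce}~(i), as $\tau$ decreases through a wall, the sum
$\sum_\beta P^\tau_\beta$ is acted on by $\exp M^\tau$. Only classes in the
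same range contribute, and the walls have denominators less than $r$.

In a semistable pair $L\to E$ of slope $\tau$, the sheaf $E$ is locally free
and the map is non-zero. It generates a line subbundle $E_1$ of degree at
least $-N$. If $r'>1$, semistability gives
\[
-N\le\deg E_1<\tau\le\mu(E/E_1)\le(d'+N)/(r'-1).
\]
Hence $d'/r'\ge-N$ in every rank, so only finitely many $\beta$ occur. Also,
for $\tau\gg0$, only the rank one spaces are non-empty, and these do not
depend on~$c$. Now decrease $\tau$ from a large value to $\mu+$.
\end{proof}

\section{Counting line bundles}\label{sec-rank1}

The rank one invariants are classical. Put
\[
\sigma(t)=\prod_{j=1}^g\,(t+s_{j,1,1}\,s_{j+g,1,1}),\qquad
J_d=\upe^{(1,d)}\sigma(-s).
\]

\begin{lemma}\label{lem-rank1}
For all $d$ and $N$, we have $\xi(M_{(1,d)})=J_d$ and
$P_{(1,d)}=-v\cdot J_d$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be a Poincar\'e bundle on $X\times\mathrm{Pic}^d$, trivial
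along $\{o\}\times\mathrm{Pic}^d$. In a suitable symplectic basis $\gamma_j$
of $H^1(\mathrm{Pic}^d)$, it has $S_{j,1,1}=-\gamma_j$ and
$S_{1,2,2}=-\sum_{j\le g}\gamma_j\gamma_{j+g}$, and its other generators
vanish. Integration over $\mathrm{Pic}^d$ splits as a product over $j\le g$,
and gives $\sigma(-s)$.

Resolve $F$ on $\mathrm{Pic}^d$ by vector bundles $F^0\to F^1$. The moduli
space of pairs is $\mathrm{Sym}^{d+N}X$. It is the zero locus, of the
expected dimension, of a section of $F^1(1)$ on $\mathbb P(F^0)$, and its
universal pair is $L\to\mathcal L(1)$. By the projective bundle formula, its
class is
\[
\res_z z^{-\nu-d}\,\upe^{zD}\bigl(J_d\cap c_{1/z}(-F)\bigr)
=\res_zY(J_d,z)v.\qedhere
\]
\end{proof}

\section{Counting higher rank bundles}\label{sec-main}

From now on, $\alpha=(r,d)$, with $r>0$ and $\mu=d/r$.

\subsection{The regularized sum}

A \emph{word} of class $\alpha$, and of \emph{slope} $\mu$, is a sequence of
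integers $\bd=(d_0,\dots,d_{r-1})$ with sum $d$. We call it \emph{low} if
\[
d_0+\dots+d_{i-1}\le i\mu\qquad(0<i<r),
\]
and we then write $m(\bd)$ for the number of equalities. Note that
\begin{equation}\label{eq-monomial}
x^{\bd}:=\prod_{i=0}^{r-1}x_i^{d_i}
=x_{r-1}^d\prod_{i=1}^{r-1}(x_i/x_{i-1})^{-(d_0+\dots+d_{i-1})}.
\end{equation}
Let $\lambda(\bd)$ be a function on low words that depends only on which of
the inequalities are equalities. Then $\sum\lambda(\bd)x^{\bd}$ is a finite
sum of products of geometric series in the ratios $x_i/x_{i-1}$. The
rational function that it sums to is the \emph{regularized sum}
$\sumbar\lambda(\bd)x^{\bd}$, as in \cite[Definition~A.8]{Bu}. We need three
cases:
\begin{equation}\label{eq-hf}
h=\sumbar_{\bd\text{ low}}x^{\bd}
=\frac{\prod_{i=0}^{r-1}x_i^{n_i}}{\prod_{i=1}^{r-1}(1-x_i/x_{i-1})},\qquad
f=\sumbar_{\bd\text{ low}}\frac{x^{\bd}}{m(\bd)+1},\qquad
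\acute f=\sumbar_{\substack{\bd\text{ low}\\ m(\bd)=0}}x^{\bd},
\end{equation}
where $n_i=\lfloor(i+1)\mu\rfloor-\lfloor i\mu\rfloor$. All three are
homogeneous of degree $d$, and are Laurent polynomials divided by the
denominator of $h$.

Put $\calR=R[[z_0,\dots,z_{r-1}]][z_i^{-1},(z_i-z_j)^{-1}]$. We expand its
elements in the region $|z_0|\ll\dots\ll|z_{r-1}|$, that is, as Laurent
series in $z_0/z_1,\dots,z_{r-2}/z_{r-1}$ and $z_{r-1}$. Put
$\kappa=(g-1)r(r-1)/2+(r-1)(d-1)$.

\begin{lemma}\label{lem-omega}
Let $\gamma=\upe^{(\beta,e)}b$ be as in~\eqref{eq-Y}. There is an element
$\Omega_\gamma\in\calR$, symmetric in the $z_i$, such that for all words
$\bd$ of class $\alpha$,
\[
(-1)^{r-1}\,Y(J_{d_{r-1}},z_{r-1})\cdots Y(J_{d_0},z_0)\,\gamma
=\Omega_\gamma\prod_i\bigl(z_i^{-e}q(z_i)\bigr)^{d_i}.
\]
For $\gamma=1$ and $\gamma=v$, where $e=0$ and $e=1$ respectively,
\begin{equation}\label{eq-omega}
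\Omega_\gamma=\frac{(-1)^\kappa}{\prod_{i<j}(z_i-z_j)^{2g-2}}
\prod_iz_i^{-e\nu}\,p(z_i)\,\upe^{z_i\partial}\sigma(e/z_i-s).
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ involves no $s_{1,0,l}$, equations \eqref{eq-expD} and
\eqref{eq-Y} give
\[
Y(J_n,z)\gamma=(-1)^{\chi((1,n),\beta)}\,z^{(2-2g)r'-e\nu}
\bigl(z^{-e}q(z)\bigr)^n\,p(z)\,
\bigl[\upe^{z\partial}\sigma(e/z-s)\bigr]\,K_1(z)\,b,
\]
where $K_1(z)=\exp\bigl[(2g-2)\sum_{l\ge1}(l-1)!\,z^{-l}\partial_{1,0,l}
\bigr]$. This operator satisfies $K_1(z)\,p(u)=(1-u/z)^{2-2g}\,p(u)\,K_1(z)$,
and commutes with the other factors. Apply the formula $r$ times. The signs
multiply to $(-1)^{\chi(\alpha,\beta)+(g-1)r(r-1)/2+(r-1)d}$. So
$\Omega_\gamma$ is the right-hand side of~\eqref{eq-omega} times
$(-1)^{\chi(\alpha,\beta)}\bigl(\prod_iz_i^{(2-2g)r'}K_1(z_i)\bigr)b$.
\end{proof}

We extend $\Omega_\gamma$ linearly to all $\gamma\in W$. Put
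$\acute q(z)=q(z)/z$. We write $f(q)$ for $f(q(z_0),\dots,q(z_{r-1}))$, and
similarly with $\acute q$. Up to units of the power series rings over
$R[s^{-1}]$ and $R$ respectively,
\[
q(z_i)-q(z_j)\sim z_i-z_j,\qquad
\acute q(z_i)-\acute q(z_j)\sim(z_i-z_j)/z_iz_j.
\]
So $f(q)$ has coefficients in $R[s^{-1}]$, while $f(\acute q)$ and
$\acute f(\acute q)$ lie in $\calR$.

By Lemmas~\ref{lem-rank1} and~\ref{lem-omega}, the iterated brackets below
are iterated residues of $q^{\bd}\,\Omega_1$ and $\acute q^{\bd}\,\Omega_v$.
Their regularized sums are defined by summing these integrands
\cite[Definition~5.2]{Bu}.

\begin{definition}\label{def-reg}
With both sums over low words of class $\alpha$, put
\begin{align*}
\sumbar\frac{[[\dots[M_{(1,d_0)},M_{(1,d_1)}],\dots],M_{(1,d_{r-1})}]}
{m(\bd)+1}
&=\res_{z_{r-1}}\cdots\res_{z_1}\bigl(f(q)\,\Omega_1|_{z_0=0}\bigr),\\
\sumbar_{m(\bd)=0}[[\dots[P_{(1,d_0)},M_{(1,d_1)}],\dots],M_{(1,d_{r-1})}]
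&=\res_{z_{r-1}}\cdots\res_{z_0}\bigl(\acute f(\acute q)\,\Omega_v\bigr).
\end{align*}
The first is read in $\upe^\alpha R[s^{-1}]/\im D$, and the second in $W$.
\end{definition}

For pairs, the geometric series converge, because
$\acute q(z_i)/\acute q(z_{i-1})$ is $z_{i-1}/z_i$ times a unit power
series. Thus, for $\gamma\in W$, equation~\eqref{eq-monomial} shows that
$\gamma\cdot J_{d_0}\cdots J_{d_{r-1}}$ vanishes for all but finitely many
words of class $\alpha$ whose partial sums lie below a given bound. It also
gives
\begin{equation}\label{eq-converge}
\sum_{\bd\text{ low}}\lambda(\bd)\,\gamma\cdot J_{d_0}\cdots J_{d_{r-1}}
=-\res_{z_{r-1}}\cdots\res_{z_0}
\Bigl(\sumbar\lambda(\bd)x^{\bd}\Bigr)(\acute q)\,\Omega_\gamma.
\end{equation}
In particular, the second sum in Definition~\ref{def-reg} is an ordinary
finite sum. In~\cite{Bu}, its integrand is translated by
$\upe^{-z_0\acute D}$ and written in the variables $z_0$ and $z_i-z_0$. The
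series converge there for the same reason, and give the same finite sum.

\subsection{The main results}

The following are Theorems~5.4 and~5.7 of~\cite{Bu}.

\begin{theorem}\label{thm-main}
For every $\alpha=(r,d)$ with $r>0$, the following hold, with sums over low
words of class $\alpha$.
\begin{enumerate}
\item $\displaystyle M_\alpha=\frac1r\sumbar\frac1{m(\bd)+1}\,
[[\dots[M_{(1,d_0)},M_{(1,d_1)}],\dots],M_{(1,d_{r-1})}]$.
\item $\displaystyle P_\alpha=\sumbar_{m(\bd)=0}
[[\dots[P_{(1,d_0)},M_{(1,d_1)}],\dots],M_{(1,d_{r-1})}]$, for every $L$.
\end{enumerate}
\end{theorem}

If $r$ and $d$ are coprime, then $m(\bd)=0$ always, and (i) computes the
fundamental class.

\begin{theorem}\label{thm-explicit}
Put $\bar z=(z_0+\dots+z_{r-1})/r$ and $\tilde z_i=z_i-\bar z$.
\begin{enumerate}
\item With $I$ running over the subsets of $\{0<i<r:i\mu\in\bbZ\}$,
\begin{multline*}
\xi(M_\alpha)=\res_{z_{r-1}}\cdots\res_{z_1}\Biggl\{
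\frac{(-1)^\kappa\prod_i
\bigl[\exp(\tilde z_iD_{(1,n_i)})\,\sigma(-s)\bigr]}
{r\prod_{i<j}(z_i-z_j)^{2g-2}}\\
\cdot\sum_I\frac{(-1)^{|I|}}{|I|+1}
\prod_{0<i<r,\ i\notin I}
\frac1{1-q(\tilde z_i)/q(\tilde z_{i-1})}\Biggr\}\Bigg|_{z_0=0}.
\end{multline*}
\item Let $(n'_0,\dots,n'_{r-1})$ be the word of class $\alpha$ whose $i$-th
partial sum is $\lceil i\mu\rceil-1$ for $0<i<r$. Then
\[
P_\alpha=\res_{z_{r-1}}\cdots\res_{z_0}
\frac{(-1)^\kappa\prod_iz_i^{-\nu-n'_i}
\bigl[\exp(z_iD_{(1,n'_i)})\,\sigma(1/z_i-s)\bigr]}
{\prod_{i<j}(z_i-z_j)^{2g-2}\,
\prod_{i=1}^{r-1}\bigl(1-\acute q(z_i)/\acute q(z_{i-1})\bigr)}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Part (ii) gives the representative in $W$. The representative without
$s_{1,0,1}$, which is used in~\cite{Bu}, is obtained by applying
$\upe^{-\bar z\acute D}$ to the integrand. In \cite[Theorem~5.7~(ii)]{Bu},
the factor corresponding to $\prod_iz_i^{-\nu-d_i}$ is printed outside the
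sum over $\bd$. It has to be summed with the other factors, which is why
$\acute q$ appears in our denominator in place of~$q$.
\end{remark}

\section{Proof of Theorems~\ref{thm-main} and~\ref{thm-explicit}}
\label{sec-proof}

\subsection{Factorizing words}

Formal sums of words form an algebra under concatenation. Let $\delta^\mu$
be $1$ plus the sum of all low words of slope $\mu$, of any length. Let
$\pi^\mu$ be the sum of those with $m=0$, and put
$\ell^\mu=\log\delta^\mu$.

\begin{lemma}\label{lem-words}
\leavevmode
\begin{enumerate}
\item We have $\delta^\mu=(1-\pi^\mu)^{-1}$, and
$\ell^\mu=\sum\bd/(m(\bd)+1)$, summed over the low words of slope $\mu$.
\item The product $\prod_{\tau>\mu}\delta^\tau$, in order of decreasing
$\tau$, is the sum of all words whose non-empty final segments all have
slope greater than $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw a word as the path through the points $(i,\ d_0+\dots+d_{i-1})$. It is
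low if and only if it lies weakly below its chord. Cutting it where it meets
the chord is the unique way to factor it into words of $\pi^\mu$, and there
are $m+1$ factors. This gives $\delta^\mu=(1-\pi^\mu)^{-1}$, so
$\ell^\mu=\sum_{n\ge1}(\pi^\mu)^n/n$, which proves~(i).

Every word has a unique factorization into low words of strictly decreasing
slopes, namely the one whose chords form the least concave majorant of the
path. The slope of the last factor is the least slope of a final segment.
This proves~(ii).
\end{proof}

\subsection{The coefficient function}

Fix $\mu$. For a sequence $\bk$ of $n$ distinct indices, let $h(\bk)$ be the
function $h$ of class $(n,n\mu)$, in the variables $x_k$, $k\in\bk$, taken
in order. We put $h(\bk)=0$ if $n\mu\notin\bbZ$, and $h(\varnothing)=1$.
Regularized sums turn concatenation into multiplication, so
$\ell^\mu=\log\delta^\mu$ gives
\begin{equation}\label{eq-log}
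f(x_0,\dots,x_{r-1})=\sum_{n\ge1}\frac{(-1)^{n-1}}{n}
\sum_{\bk_1\cdots\bk_n=(0,\dots,r-1)}h(\bk_1)\cdots h(\bk_n),
\end{equation}
where the inner sum is over cuttings into $n$ non-empty consecutive blocks.

\begin{lemma}\label{lem-shuffle}
For disjoint sequences $\bi$ and $\bj$, the sum of $h(\bk)$ over all
shuffles $\bk$ of $\bi$ and $\bj$ is $h(\bi)\,h(\bj)$.
\end{lemma}

\begin{proof}
We may assume that $\bi$ and $\bj$ are non-empty, and that $n\mu\in\bbZ$ for
$n=|\bi|+|\bj|$, as otherwise the claim is trivial. Give the variables
generic positive values, multiply those indexed by $\bi$ by $t$, and call
the sum $G(t)$.

A term has a pole with $t\ne0,\infty$ only when some $a\in\bi$ and $b\in\bj$
are adjacent in $\bk$, and the pole is at $tx_a=x_b$. Swapping $a$ and $b$
pairs off these terms. In each pair the poles cancel, since
$(1-y)^{-1}+(1-y^{-1})^{-1}=1$ and the remaining factors agree at the pole.
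So $G$ is a Laurent polynomial.

Let $y_l$ be the ratio of the $(l+1)$-th variable of $\bk$ to the $l$-th,
and let $\{-\}$ denote the fractional part. For $t>0$,
equation~\eqref{eq-hf} reads
\[
h(\bk)=t^{|\bi|\mu}\prod_{k\in\bk}x_k^\mu\cdot
\prod_{l=1}^{n-1}\frac{y_l^{\{l\mu\}}}{1-y_l}.
\]
Each factor of the last product is bounded as $y_l\to0$, and tends to $0$ as
$y_l\to\infty$. Hence $t^{-|\bi|\mu}G(t)$ is bounded as $t\to0$ and as
$t\to\infty$. If $|\bi|\mu\notin\bbZ$, this forces $G=0$, and $h(\bi)=0$ as
well.

Otherwise, $t^{-|\bi|\mu}G(t)$ is constant, and we find its value by letting
$t\to\infty$. A term tends to $0$ if an index of $\bj$ is followed by an
index of $\bi$. This leaves only the concatenation $\bi\bj$. Its factor with
$l=|\bi|$ tends to $1$, and its other factors make up $h(\bi)\,h(\bj)$.
\end{proof}

We use two classical facts about polynomials in non-commuting letters
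$\sfa_i$, over a field of characteristic zero \cite[Theorem~1.4]{Reutenauer}.
A polynomial is a Lie polynomial if it is primitive for the coproduct
$\sfa_i\mapsto\sfa_i\otimes1+1\otimes\sfa_i$ (Friedrichs). Replacing each
monomial by its left-normed bracket multiplies a homogeneous Lie polynomial
of degree $r$ by $r$ (Dynkin--Specht--Wever).

For permutations $w$ of $\{0,\dots,r-1\}$, define integers $\theta_w$ by
\[
[[\dots[\sfa_0,\sfa_1],\dots],\sfa_{r-1}]
=\sum_w\theta_w\,\sfa_{w(0)}\cdots\sfa_{w(r-1)}.
\]

\begin{corollary}\label{cor-dynkin}
We have $\sum_w\theta_w\,f(x_{w^{-1}(0)},\dots,x_{w^{-1}(r-1)})
=r\,f(x_0,\dots,x_{r-1})$.
\end{corollary}

\begin{proof}
Adjoin commuting scalars $\eta_i$ with $\eta_i^2=0$ to
$\bbQ(x_0,\dots,x_{r-1})$, and put
$H=\sum_{\bk}h(\bk)\prod_{k\in\bk}\eta_k\sfa_k$, with each product in the
order of $\bk$. Lemma~\ref{lem-shuffle} says that the coproduct of $H$ is
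$H\otimes H$, so $\log H$ is primitive. By~\eqref{eq-log}, the coefficient
of $\eta_0\cdots\eta_{r-1}$ in $\log H$ is
\[
\sum_wf(x_{w(0)},\dots,x_{w(r-1)})\,\sfa_{w(0)}\cdots\sfa_{w(r-1)},
\]
which is therefore a Lie polynomial. Apply the Dynkin--Specht--Wever
theorem, and compare the coefficients of $\sfa_0\cdots\sfa_{r-1}$.
\end{proof}

\subsection{The action on pairs}

Let $Z_\alpha\in\upe^\alpha R[s^{-1}]$ be the right-hand side of
Theorem~\ref{thm-main}~(i), that is,
\[
Z_\alpha=\frac1r\res_{z_{r-1}}\cdots\res_{z_1}
\bigl(f(q)\,\Omega_1|_{z_0=0}\bigr).
\]
It does not depend on $L$. To let it act on $W$, we must allow $s^{-1}$.

Let $\phi\in\bbQ[s_{1,2,l}:l\ge2]$. The operator $K(z)$ commutes with
$\phi$, and $\upe^{z\partial}\Delta(z)$ is a ring homomorphism. So for
$\gamma\in W$, equation~\eqref{eq-Y} gives
\begin{equation}\label{eq-semilinear}
Y(\phi A,z)\gamma=\psi_z(\phi)\,Y(A,z)\gamma,
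\end{equation}
where $\psi_z$ is the ring homomorphism with
$\psi_z(s_{1,2,l+1})=(d/dz)^l\log\acute q(z)$. Equivalently,
$\psi_z(q(u))=\acute q(z+u)/\acute q(z)$.

Now $\psi_z(s)=-1/z+O(1)$ is an invertible Laurent series. Hence
\eqref{eq-semilinear} extends $Y(A,z)\gamma\in W((z))$ uniquely to all
$A\in\upe^\alpha R[s^{-1}]$. Since
$\psi_z\circ\partial=(d/dz)\circ\psi_z$, the identity
$Y(DA,z)=(d/dz)\,Y(A,z)$ still holds. Thus $\gamma\cdot A\in W$ is defined,
and depends only on $A$ modulo $\im D$.

\begin{lemma}\label{lem-faithful}
If $A\in\upe^\alpha R[s^{-1}]$ satisfies $v\cdot A=0$ for all large $N$,
then $A\in\im D$.
\end{lemma}

\begin{proof}
Otherwise, we may replace $A$ by $\xi(A)=s^{-k}a$, where $a\in R$ is
non-zero and does not involve $s_{1,0,1}$. Then
\[
Y(A,z)v=z^{-r\nu-d}\,\psi_z(s)^{-k}\,p(z)^r\,q(z)^d\,
\upe^{z\partial}\Delta(z)\,a=\exp(rz\,s_{1,0,1})\,G(z),
\]
where $G(z)$ does not involve $s_{1,0,1}$. Here $\Delta(z)a$ is a polynomial
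in $1/z$ with constant term $a$. Also $p^rq^d\upe^{z\partial}=1+O(z)$, and
$\psi_z(s)^{-k}$ is $z^k$ times a unit power series. So $G(z)=\sum G_jz^j$
has a pole once $r\nu+d>k$. Then the residue
$\sum_{j\ge0}(r\,s_{1,0,1})^j\,G_{-1-j}/j!$ is non-zero.
\end{proof}

Let a word $\bd$ act on $W$ as $J_{d_0}\cdots J_{d_{r-1}}$. As noted
before~\eqref{eq-converge}, this extends, class by class, to formal sums of
words whose partial sums are bounded above in each class. The action is
compatible with concatenation.

\begin{proposition}\label{prop-action}
For all $\gamma\in W$, we have
$\gamma\cdot Z_\alpha=\gamma\cdot(\ell^\mu)_\alpha$.
\end{proposition}

\begin{proof}
By associativity in a vertex algebra \cite[\S\S3.2, 4.5]{FBZ}, the series
\[
Y\bigl(Y(A_n,u_n)\cdots Y(A_1,u_1)A_0,\,z\bigr)\gamma
\quad\text{and}\quad
Y(A_n,z+u_n)\cdots Y(A_1,z+u_1)Y(A_0,z)\gamma
\]
are expansions of the same function, the first in the region
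$|u_1|\ll\dots\ll|u_n|\ll|z|$. By Lemma~\ref{lem-omega}, with $u_0=0$, this
gives
\[
Y\bigl((\phi(q)\,\Omega_1)(u_0,\dots,u_{r-1}),\,z\bigr)\gamma
=(\phi(\acute q)\,\Omega_\gamma)(z+u_0,\dots,z+u_{r-1})
\]
for every Laurent monomial $\phi$ of degree $d$. The same then holds for
$\phi=f$. Indeed, we may clear denominators by~\eqref{eq-semilinear}, since
$\psi_z$ takes $1-q(u_i)/q(u_{i-1})$ to the invertible element
$1-\acute q(z+u_i)/\acute q(z+u_{i-1})$.

Write $\sfR_i$ for the residue in $z_i$ at $0$, and $\sfT_i$ for the residue
in $z_i$ at $z_0$. Taking residues in $u_1,\dots,u_{r-1}$ and then in $z$,
we obtain
\begin{equation}\label{eq-nested}
\gamma\cdot Z_\alpha=-\frac1r\,\sfR_0\sfT_{r-1}\cdots\sfT_1
\bigl(f(\acute q)\,\Omega_\gamma\bigr).
\end{equation}

The homogeneous components of an element of $\calR$ are rational functions
of the $z_i$, so we may compare these residues using contours. Integrating
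over $|z_0|=\varepsilon$, $|z_i|=2\varepsilon$ in both orders gives
$\sfR_i\sfR_0=\sfR_0(\sfR_i+\sfT_i)$, that is,
$\sfR_0\sfT_i=[\sfR_i,\sfR_0]$. Also, $\sfR_i$ commutes with $\sfT_j$ for
distinct $i,j>0$, as their contours are disjoint. By induction,
\[
\sfR_0\sfT_{r-1}\cdots\sfT_1
=[\sfR_{r-1},[\dots,[\sfR_1,\sfR_0]\dots]]
=\sum_w\theta_w\,\sfR_{w(r-1)}\cdots\sfR_{w(0)}.
\]
Substitute this into~\eqref{eq-nested}, and in the term indexed by $w$,
rename $z_{w(i)}$ as $z_i$. This fixes $\Omega_\gamma$, which is symmetric.
By Corollary~\ref{cor-dynkin},
\[
\gamma\cdot Z_\alpha=-\sfR_{r-1}\cdots\sfR_0
\bigl(f(\acute q)\,\Omega_\gamma\bigr).
\]
This is $\gamma\cdot(\ell^\mu)_\alpha$, by~\eqref{eq-converge} and
Lemma~\ref{lem-words}~(i).
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose that (i) holds in all ranks less than $r$; for $r=1$, this is
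vacuous. By Proposition~\ref{prop-action}, in these ranks, $M^\tau$ acts on
$W$ as $\ell^\tau$, and so $\exp M^\tau$ acts as $\delta^\tau$.
Corollary~\ref{cor-wcf} and Lemma~\ref{lem-rank1} now give
\[
P_\alpha=-v\cdot\Bigl(\sum_{d_0}(d_0)\prod_{\tau>\mu}\delta^\tau
\Bigr)_\alpha.
\]
By Lemma~\ref{lem-words}~(ii), the bracket is the sum of the words of class
$\alpha$ whose proper final segments have slope greater than $\mu$. These
are exactly the low words with $m=0$. Hence
\[
P_\alpha=-v\cdot(\pi^\mu)_\alpha,
\]
which is (ii), by~\eqref{eq-converge}.

Since $1-\pi^\mu=\exp(-\ell^\mu)$, comparing with
Theorem~\ref{thm-joyce}~(ii) gives, for all large $N$,
\[
\bigl(v\cdot\exp(-M^\mu)\bigr)_\alpha
=\bigl(v\cdot\exp(-\ell^\mu)\bigr)_\alpha.
\]
The terms with two or more factors involve only ranks less than $r$, so they
agree on the two sides. What remains is
$v\cdot M_\alpha=v\cdot(\ell^\mu)_\alpha=v\cdot Z_\alpha$. By
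Lemma~\ref{lem-faithful}, $M_\alpha=Z_\alpha$ modulo $\im D$, which is~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-explicit}]
In~\eqref{eq-log}, let $I$ be the set of places where the sequence is cut.
With~\eqref{eq-hf}, we get
\[
f=\prod_ix_i^{n_i}\cdot\sum_I\frac{(-1)^{|I|}}{|I|+1}
\prod_{0<i<r,\ i\notin I}\frac1{1-x_i/x_{i-1}}.
\]
Put $G(z)=f(q)\,\Omega_1/r$. By \eqref{eq-expD} and~\eqref{eq-omega}, the
integrand in (i) is $G(\tilde z)$. We have
$\upe^{t\partial}q(z)=q(z+t)/q(t)$, and likewise for $p$, and $f$ has degree
$d$. So $\upe^{tD}G(z)=G(z_0+t,\dots,z_{r-1}+t)$, and in particular
$G(\tilde z)=\upe^{-\bar zD}G(z)$. Its residue is therefore congruent to
$Z_\alpha$ modulo $\im D$. It does not involve $s_{1,0,1}$, because
$\sum\tilde z_i=0$. So it equals $\xi(M_\alpha)$.

Part (ii) is Theorem~\ref{thm-main}~(ii), with \eqref{eq-omega} and
$\acute f=\prod_ix_i^{n'_i}\big/\prod_{i=1}^{r-1}(1-x_i/x_{i-1})$
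substituted into Definition~\ref{def-reg}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB}
M.~F. Atiyah and R.~Bott,
The Yang--Mills equations over Riemann surfaces,
\emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{Bojko}
A.~Bojko, Wall-crossing for punctual Quot-schemes, arXiv:2111.11102.

\bibitem{BLM}
A.~Bojko, W.~Lim and M.~Moreira,
Virasoro constraints for moduli of sheaves and vertex algebras,
\emph{Invent. Math.} 236 (2024); arXiv:2210.05266.

\bibitem{Bu}
C.~Bu, Counting sheaves on curves,
\emph{Adv. Math.} 434 (2023); arXiv:2208.00927.

\bibitem{BK}
C.~Bu and Y.-H. Kiem,
Generalized intersection pairings on moduli spaces of vector bundles over a
curve, arXiv:2511.14647.

\bibitem{FBZ}
E.~Frenkel and D.~Ben-Zvi,
\emph{Vertex algebras and algebraic curves}, 2nd ed.,
American Mathematical Society, 2004.

\bibitem{Gross}
J.~Gross, The homology of moduli stacks of complexes, arXiv:1907.03269.

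\bibitem{JK}
L.~C. Jeffrey and F.~C. Kirwan,
Intersection theory on moduli spaces of holomorphic bundles of arbitrary
rank on a Riemann surface, \emph{Ann. of Math.} 148 (1998), 109--196.

\bibitem{Joyce}
D.~Joyce,
Enumerative invariants and wall-crossing formulae in abelian categories,
arXiv:2111.04694.

\bibitem{MR}
S.~Mozgovoy and M.~Reineke,
Moduli spaces of stable pairs and non-abelian zeta functions of curves via
wall-crossing, arXiv:1310.4991.

\bibitem{Negut}
A.~Negu\c{t}, The shuffle algebra revisited,
\emph{Int. Math. Res. Not.} (2014); arXiv:1209.3349.

\bibitem{Reutenauer}
C.~Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

\bibitem{Spitzer}
F.~Spitzer,
A combinatorial lemma and its application to probability theory,
\emph{Trans. Amer. Math. Soc.} 82 (1956), 323--339.

\bibitem{Thaddeus}
M.~Thaddeus, Stable pairs, linear systems and the Verlinde formula,
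\emph{Invent. Math.} 117 (1994), 317--353.

\bibitem{Witten}
E.~Witten, Two dimensional gauge theories revisited,
\emph{J. Geom. Phys.} 9 (1992), 303--368.

\end{thebibliography}

\end{document}
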